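# The non-singlet kaon fragmentation function from $e^+e^-$ annihilation without isospin invariance

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the non-singlet combination of kaon fragmentation functions $D_u^{K^\pm}-D_d^{K^\pm}$ is determined by charged kaon production in $e^+e^-$ annihilation alone. No isospin relation, parton density or parametrization is used. The input consists of flavour-tagged one-kaon spectra at two energies and flavour-tagged kaon-pair spectra at one energy. The result is a closed formula, unique up to the interchange of the labels $d$ and $s$, from which the gluon and singlet fragmentation functions cancel identically. It holds at leading power and to all orders in $\alpha_s$, for the diagrams with both electroweak vertices on one quark line. With four hadron species, the pair coefficient function and the evolution between the two energies are also fixed by data. The only perturbative input is then the one-hadron non-singlet coefficient function, which is known to N$^3$LO. We also obtain parameter-free sum rules and four tests of kaon isospin invariance. No fit to data is performed.

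## I. Introduction

The fragmentation functions (FFs) $D_i^h(z,\mu_f^2)$ enter every calculation of identified hadron production at large momentum transfer. They are measured most cleanly in $e^+e^-\to h+X$, where no nucleon structure is involved. However, the $d$ and $s$ quarks have the same electroweak couplings, so this process cannot separate their FFs without further input.

Christova and Leader [1] proposed to take this input from isospin invariance,

$$
D^{K^0_S}_{u,d,s,c,b,g}=\tfrac12 D^{K^\pm}_{d,u,s,c,b,g},\tag{1}
$$

where $K^\pm$ denotes the sum over both charges. The difference $\sigma^{K^\pm}-2\sigma^{K_S^0}$ then depends only on the non-singlet (NS) $D_u^{K^\pm}-D_d^{K^\pm}$. Albino and Christova [2] extracted this NS at next-to-leading order (NLO) and at NNLO, free of correlations with the gluon FF and with eq. (1) as the only flavour assumption. Their NS was poorly constrained and unexpectedly negative at small $z$.

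Global fits have since reached NNLO [3,4]. Their flavour separation relies on semi-inclusive deep inelastic scattering, and hence on parton densities. Ref. [3] also equates the unfavoured light-quark kaon FFs at the starting scale. Charge-odd non-singlets have been extracted from charge asymmetries [5], and $W$ decays at future colliders have been studied as a source of flavour information [6].

Meanwhile eq. (1) has itself become a subject of debate. BESIII finds an excess of charged over neutral kaons that it considers compatible with isospin invariance [7]. Others read the low-momentum data as a sign of its violation [8]. An extraction based on eq. (1) attributes any such violation to the NS.

The closest earlier work to ours is the double-tag method of Letts and Mättig [9], applied by OPAL [10]. We take from it the idea that hadron pairs in opposite hemispheres measure products of FFs of the same flavour. The OPAL equations have the form of the parton model, with correlation factors taken from simulation. They are closed with isospin relations for pions, kaons and $\Lambda$ baryons. Pair production in QCD has been calculated at NLO [11] and recently at NNLO [12], for use in fits of all FFs together.

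In this paper we remove eq. (1) from the determination of the kaon NS. We show that, to all orders, the two-hadron moment for a given primary flavour is a flavour-independent quadratic function of the one-hadron moment. The gluon and singlet FFs appear only in its linear and constant terms, which charm and bottom events measure. Compared with Ref. [2], this has the following consequences:

i) $D_u^{K^\pm}-D_d^{K^\pm}$ is obtained without isospin invariance, without $K^0_S$ data and without a parametrization. The gluon FF still cancels.

ii) All four independent differences of the $u,d,s,c,b$ FFs are obtained, for any charge-summed hadron.

iii) With four hadron species, neither the pair coefficient functions nor the splitting functions are needed.

iv) Equation (1) can be tested separately from the measurement of the NS.

The method needs tagged spectra that, to our knowledge, have not all been published. We therefore give no new numerical value for the NS.

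Section II defines the observables and derives the quadratic relation. In section III we eliminate the singlet and gluon terms. Section IV contains the results and their limitations, and section V is a summary. The Appendix gives the NLO calculation of the one new coefficient.

## II. Formalism

### A. Observables and assumptions

Let $h$ label charge-summed hadron species, such as $K^\pm$, $\pi^\pm$, $p/\bar p$ or $K^0_S$. Let $\langle\cdots\rangle_q$ be the average over events with primary quark flavour $q$, at c.m. energy $\sqrt s$. With $x=2E/\sqrt s$, we define the one- and two-hadron moments

$$
F_q^h(N)=\frac12\Big\langle\sum_{a\in h}x_a^{N-1}\Big\rangle_q,\qquad
G_q^{hh'}(N)=\frac12\Big\langle\sum_{a\in h,\ a'\in h'}(x_ax_{a'})^{N-1}\,w(\theta_{aa'})\Big\rangle_q .\tag{2}
$$

The second sum runs over ordered pairs with opening angle $\theta_{aa'}$. The weight $w$ equals one for back-to-back pairs and suppresses collinear pairs. Our standard choice is

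$$
w(\theta)=\Big(\frac{1-\cos\theta}{2}\Big)^{N-1},\qquad {\rm Re}\,N\geq2 .\tag{3}
$$

Up to hadron masses, $G$ is then a moment of the pair invariant mass distribution in $m^2_{aa'}/s$. Pairs from the non-perturbative fragmentation of a single parton are power suppressed, so no dihadron FFs appear. A cut such as $\theta>\pi/2$ serves equally well everywhere except in the explicit NLO result.

We regard $F_q$ and $D_i(N)=\int_0^1dz\,z^{N-1}D_i(z,\mu_f^2)$ as column vectors in the species label, and $G_q$ as a symmetric matrix. We set $\mu_f^2=s$. We make two assumptions.

**(a)** Leading-power collinear factorization [13] holds for one and two hadrons, with five massless flavours and $D^h_{\bar q}=D^h_q$. The FFs include decay products and are otherwise arbitrary.

**(b)** We keep the QCD diagrams for the squared amplitude in which both electroweak vertices lie on the same quark line. This line defines the primary flavour.

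The basic formula of Ref. [2] and the N$^3$LO calculation of Ref. [14] have the flavour structure implied by (b). The omitted diagrams are discussed in section IV E.

Collinear fragmentation rescales energies and leaves angles unchanged. Assumption (a) therefore gives

$$
F_q=\sum_i C_{q;i}\,D_i,\qquad G_q=\sum_{i,j}C_{q;ij}\,D_iD_j^T,\tag{4}
$$

where $i,j\in\{u,d,s,c,b,g\}$. Antiquarks are included in the quark coefficients, and $C_{q;ij}=C_{q;ji}$.

Under (b), the vector and axial contributions are equal by chirality conservation along the massless primary line. Their interference vanishes after integration over the event orientation. The cross section for flavour $q$ is thus proportional to the squared effective electroweak charge $\hat e_q^2(s)$, which cancels in the averages (2).

### B. The quadratic relation

The coefficients in eq. (4) are invariant under a simultaneous permutation of all flavour labels. They can depend only on which labels coincide. For quark labels $i,j$, their most general form at any order is

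$$
\begin{aligned}
&C_{q;i}=C\,\delta_{qi}+C_1,\qquad C_{q;g}=C_g,\\
&C_{q;ij}=\kappa\,\delta_{qi}\delta_{qj}+\kappa_1(\delta_{qi}+\delta_{qj})+\kappa_2\,\delta_{ij}+\kappa_3,\\
&C_{q;ig}=\kappa_4\,\delta_{qi}+\kappa_5,\qquad C_{q;gg}=\kappa_6 .
\end{aligned}\tag{5}
$$

All coefficients are functions of $N$ and $\alpha_s$. Only $C$ and $\kappa$ are non-zero at leading order, where both equal one. Only $C_g$ and $\kappa_4$ join them at NLO. The function $C$ is the NS coefficient function of Ref. [2], normalized to the total cross section.

With $\Sigma=D_u+D_d+D_s+D_c+D_b$, eq. (4) becomes

$$
F_q=C D_q+B,\qquad G_q=\kappa D_qD_q^T+D_q\beta^T+\beta D_q^T+\Gamma,\tag{6}
$$

where

$$
\begin{aligned}
B&=C_1\Sigma+C_gD_g,\qquad \beta=\kappa_1\Sigma+\kappa_4D_g,\\
\Gamma&=\kappa_2\sum_{i\neq g}D_iD_i^T+\kappa_3\Sigma\Sigma^T+\kappa_5(\Sigma D_g^T+D_g\Sigma^T)+\kappa_6D_gD_g^T .
\end{aligned}
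$$

None of $B$, $\beta$, $\Gamma$ depends on $q$. In particular,

$$
F_q-F_{q'}=C\,(D_q-D_{q'}).\tag{7}
$$

Experiments separate bottom, charm and light-quark events, but do not resolve the three light flavours. In the light sample $l$,

$$
F_l=rF_u+\frac{1-r}{2}(F_d+F_s),\qquad r=\frac{\hat e_u^2}{\hat e_u^2+2\hat e_d^2},\tag{8}
$$

and $G_l$ is the same combination of the $G_q$. At the $Z$ pole $r\simeq0.28$, while for photon exchange $r=2/3$.

Now define $\delta_q=F_q-F_l$ and $\bar D=(F_l-B)/C$, so that $D_q=\bar D+\delta_q/C$. Substitution in eq. (6) gives our basic relation,

$$
G_q=k\,\delta_q\delta_q^T+\delta_qv^T+v\,\delta_q^T+G_0,\qquad k=\frac{\kappa}{C^2}.\tag{9}
$$

Here $v=(\kappa\bar D+\beta)/C$ and $G_0=\kappa\bar D\bar D^T+\bar D\beta^T+\beta\bar D^T+\Gamma$. They are the same for all five primary flavours and contain all the dependence on the gluon and singlet FFs. The number $k(N)$ is independent of the hadron species. It is also independent of the factorization scheme, since a change of scheme multiplies $C$ by a NS factor and $\kappa$ by its square.

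## III. Method of analysis of one- and two-hadron data simultaneously

We introduce four NS vectors,

$$
U=F_u-\tfrac12(F_d+F_s),\quad V=\tfrac12(F_s-F_d),\quad X=F_l-F_c,\quad Y=F_l-F_b .\tag{10}
$$

The vectors $X$ and $Y$ are measured directly. We need $U$ and $V$, since $F_u-F_d=U+V$. We assume $F_c\neq F_b$, that is $X\neq Y$, and proceed in three steps.

**1) The three samples.** From eqs. (8) and (10),

$$
\delta_u=(1-r)U,\quad \delta_d=-rU-V,\quad \delta_s=-rU+V,\quad \delta_c=-X,\quad\delta_b=-Y .
$$

The mean of $\delta_q$ over the light sample vanishes. The mean of $\delta_q\delta_q^T$ is

$$
r(1-r)^2UU^T+(1-r)(r^2UU^T+VV^T)=(1-r)\,\Omega,\qquad \Omega\equiv rUU^T+VV^T .\tag{11}
$$

Equation (9) therefore gives

$$
\begin{aligned}
G_l&=k(1-r)\,\Omega+G_0,\\
G_c&=kXX^T-Xv^T-vX^T+G_0,\\
G_b&=kYY^T-Yv^T-vY^T+G_0 .
\end{aligned}\tag{12}
$$

**2) Elimination of $v$ and $G_0$.** Put $T=Y-X$ and $\Delta=G_c-G_b$. Using

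$$
YY^T-XX^T=\tfrac12\big[T(X+Y)^T+(X+Y)T^T\big],
$$

we find

$$
\Delta=Ty^T+yT^T,\qquad y\equiv v-\tfrac k2(X+Y).\tag{13}
$$

Choose any vector $e$ with $e^TT=1$. Then $\Delta e=y+(e^Ty)\,T$ and $e^T\Delta e=2e^Ty$, so

$$
y=\Delta e-\tfrac12(e^T\Delta e)\,T .\tag{14}
$$

Thus $y$ is fixed by the heavy-flavour data, and so the matrix

$$
H\equiv G_l-G_c-Xy^T-yX^T\tag{15}
$$

is a measured quantity. By eqs. (12) and (13),

$$
H=k(1-r)\Omega-kXX^T+X(v-y)^T+(v-y)X^T .
$$

Inserting $v-y=\frac k2(X+Y)$, we obtain

$$
H=k\Big[(1-r)\big(rUU^T+VV^T\big)+\tfrac12\big(XY^T+YX^T\big)\Big].\tag{16}
$$

Only non-singlets remain. The cancellation did not use the values of the singlet and gluon coefficients. It therefore also removes their small-$x$ logarithms to all orders.

**3) A second energy.** Let $X'=F_l-F_c$ be measured at $\sqrt{s'}$, where the $u$ fraction is $r'\neq r$. The natural choice is the $Z$ pole for $\sqrt s$ and the continuum at a $B$ factory for $\sqrt{s'}$.

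All differences of the $u,d,s,c$ FFs evolve with the same NS factor $E(N;s',s)$, including any matching at the bottom threshold. By eq. (7), every such difference $F_q-F_{q'}$ is multiplied by $R=C(N;s')E(N;s',s)/C(N;s)$ in going from $s$ to $s'$. Since $X=\frac12(F_d+F_s)-F_c+rU$, it follows that

$$
X'=R\,\big[X+(r'-r)U\big].\tag{17}
$$

## IV. Results

### A. Analysis with $K^\pm$ alone

For a single species all vectors and matrices are numbers, and $y=\Delta/(2T)$. Equations (15) and (17) become

$$
H=G_l-\frac{Y\,G_c-X\,G_b}{Y-X},\qquad U=\frac{X'/R-X}{r'-r}.\tag{18}
$$

Solving eq. (16) for $V$ and using eq. (7), we arrive at the main result. Under (a) and (b), and to all orders in $\alpha_s$,

$$
\boxed{\;(D_u^{K^\pm}-D_d^{K^\pm})(N)=\frac1{C}\left[\,U+\sqrt{\frac{H/k-XY}{1-r}-rU^2}\;\right].}\tag{19}
$$

The square root stands for $V(N)$. Moments are analytic in $N$, and two analytic functions with the same square agree up to one constant sign. There is therefore a single sign to choose for all $N$. For the same reason, isolated zeros of $Y-X$ cause no ambiguity. The $z$ dependence follows by Mellin inversion.

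Reversing the sign of $V$ interchanges $D_d$ and $D_s$. This leaves every neutral-current observable unchanged in the massless theory, so no such measurement can fix the sign. We fix it by identifying $s$ as the down-type light flavour that yields more leading kaons, so that $V^{K^\pm}>0$ at large real $N$. The signs for other hadrons then follow from the off-diagonal elements of $VV^T$, which eq. (16) provides.

The remaining non-singlets are

$$
D_s-D_d=\frac{2V}{C},\qquad D_u-D_c=\frac{X+(1-r)U}{C},\qquad D_u-D_b=\frac{Y+(1-r)U}{C}.\tag{20}
$$

The only perturbative quantity in eq. (19) beyond those used in Ref. [2] is $k$. For the weight (3), the Appendix gives

$$
k=1+\frac{C_F\alpha_s}{2\pi}\,k_1(N)+O(\alpha_s^2),
$$

$$
k_1(N)=2S_1(N-1)\Big[S_1(N+1)-\frac32\Big]-2S_2(N-1)+\frac52-\frac2N-\frac1{N(N+1)},\tag{21}
$$

where $S_m(n)=\sum_{j=1}^nj^{-m}$, analytically continued. Thus $k_1=0,\ 1,\ 21/10$ for $N=2,3,4$. With $\alpha_s=0.118$, these give $k=1,\ 1.025,\ 1.053$.

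### B. Analysis with four species

With more species, $k$ and $R$ need not be calculated. Take four, for example $\pi^\pm$, $K^\pm$, $K^0_S$ and $p/\bar p$, with no relation assumed between their FFs. Let $A$ be the $4\times4$ matrix with columns $U,V,X,Y$. Equation (16) reads

$$
H=k\,AJA^T,\qquad
J=\begin{pmatrix}r(1-r)&0&0&0\\0&1-r&0&0\\0&0&0&\frac12\\0&0&\frac12&0\end{pmatrix}.\tag{22}
$$

Suppose that $\det H\neq0$. This condition can be checked on the data, and is equivalent to the linear independence of $U,V,X,Y$. Then $A^TH^{-1}A=J^{-1}/k$. In terms of the measured bilinear form $(P,Q)=P^TH^{-1}Q$, this implies

$$
(X,Y)=\frac2k,\qquad (U,U)=\frac1{k\,r(1-r)},\qquad (X,X)=(Y,Y)=(U,X)=(U,Y)=0 .\tag{23}
$$

By eq. (17) we also have $(X',Y)=R\,(X,Y)$. Hence

$$
\boxed{\;k=\frac{2}{(X,Y)},\qquad R=\frac{(X',Y)}{(X,Y)} .}\tag{24}
$$

Inserted in eqs. (18) and (19), these give $F_u-F_d$ for each species from measured moments and electroweak charges alone. The same holds for the other flavour differences. Ratios such as $(D_u-D_d)/(D_s-D_d)$ need no perturbative calculation at all.

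The overall factor $C$ converts the result to the $\overline{\rm MS}$ scheme. It is known at NNLO [15] and N$^3$LO [14]. The four-loop NS splitting functions, needed only to evolve the result to other scales, are also available [16]. Within (b), the determination can therefore be carried out at N$^3$LO, one order beyond Ref. [2], although pair production has been calculated only to NNLO.

The system is overdetermined. Equations (17) and (23) give four sum rules, valid for every $N$ and to all orders:

$$
(X,X)=(Y,Y)=(X',X)=0,\qquad \frac{2\,(X',X')\,(X,Y)}{(X',Y)^2}=\frac{(r'-r)^2}{r(1-r)} .\tag{25}
$$

The last one follows from $(X',X')=R^2(r'-r)^2(U,U)$. For the $Z$ pole and a $B$ factory its right-hand side is about $0.74$. In addition, eq. (13) implies, for any two species,

$$
(T^{h'})^2\Delta^{hh}-2T^hT^{h'}\Delta^{hh'}+(T^h)^2\Delta^{h'h'}=0 .\tag{26}
$$

These relations contain neither FFs nor $\alpha_s$. They test assumptions (a) and (b), and the flavour tagging, directly on the data.

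### C. Which measurements are needed

Pair data cannot be dropped. Consider the change $D_d\to D_d+\varphi$, $D_s\to D_s-\varphi$, where $\varphi$ is any solution of the NS evolution equation. It leaves $F_l$, $F_c$ and $F_b$ unchanged at every energy, but shifts $D_u-D_d$ by $-\varphi$.

The second energy cannot be dropped either, at least through NLO. To that order $B$, $v$ and $G_0$ depend only on $F_l$ and $D_g$. Rotate the pair $(\sqrt r\,U,V)$ through any angle, keeping $F_l$, $F_c$, $F_b$ and $D_g$ fixed. This preserves $\Omega$, and hence all the moments (12), but in general changes $U+V$.

One energy does suffice if isospin invariance is accepted for pions only. Suppose $D_u^{\pi^\pm}=D_d^{\pi^\pm}\neq D_s^{\pi^\pm}$, so that $U^\pi=-V^\pi\neq0$. For the two species $\pi^\pm$ and $K^\pm$, eq. (11) gives

$$
\Omega^{\pi\pi}=(1+r)(V^\pi)^2,\qquad \det\Omega=r\,(U^\pi V^K-V^\pi U^K)^2=r\,(V^\pi)^2(U^K+V^K)^2 .
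$$

Therefore

$$
\big(D_u^{K^\pm}-D_d^{K^\pm}\big)^2=\frac{1+r}{r\,C^2}\left[\Omega^{KK}-\frac{(\Omega^{\pi K})^2}{\Omega^{\pi\pi}}\right],\tag{27}
$$

with $\Omega$ obtained from eq. (16). This fixes the kaon NS up to its sign from $Z$ decays alone.

### D. Tests of kaon isospin invariance

Equations (19) and (20) apply to $K^\pm$ and $K_S^0$ separately. The NS content of eq. (1) thus becomes four relations between measured quantities:

$$
\begin{aligned}
2(D_u-D_d)^{K^0_S}&=-(D_u-D_d)^{K^\pm},\\
2(D_u+D_d-2D_s)^{K^0_S}&=(D_u+D_d-2D_s)^{K^\pm},\\
2(D_s-D_Q)^{K_S^0}&=(D_s-D_Q)^{K^\pm},\qquad Q=c,b .
\end{aligned}\tag{28}
$$

A known source of violation shows why this matters. The branching fractions of the $\phi$ into $K^+K^-$ and $K_SK_L$ are about $0.49$ and $0.34$, and a hadronic $Z$ decay contains about $0.1$ $\phi$ mesons [17]. They contribute about $0.03$ to the multiplicity difference $n_{K^\pm}-2n_{K_S^0}$, even if $u$ and $d$ quarks produce them equally.

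At leading order, eq. (1) would equate this difference to

$$
\frac{2(\hat e_u^2-\hat e_d^2)}{\sum_q\hat e_q^2}\int_0^1 dz\,(D_u^{K^\pm}-D_d^{K^\pm})\simeq-0.1\int_0^1 dz\,(D_u^{K^\pm}-D_d^{K^\pm}).
$$

The $\phi$ alone thus mimics a NS with first moment of about $-0.3$. This rough estimate has the sign found at small $z$ in Ref. [2], though we do not claim that it accounts for that fit. Equation (19) has no such bias.

### E. Accuracy and limitations

At the $Z$ pole the difference used in Ref. [2] carries the small factor $(3r-1)/2\simeq-0.08$. This factor is absent from eq. (19). Instead, $U$ involves a division by $r'-r\simeq0.39$, and errors propagate as

$$
\delta(F_u-F_d)=\Big(1-\frac{rU}{V}\Big)\delta U+\frac{\delta\Omega}{2V}.\tag{29}
$$

The method is best suited to hadrons with a large $s$–$d$ difference, such as kaons. It loses precision where $F_c\simeq F_b$, and eq. (24) loses precision where $H$ is nearly singular. We have not estimated the attainable experimental errors.

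Tagged one-hadron spectra at the $Z$ pole exist for seven species [18], and untagged pair spectra have been measured by Belle [19]. The missing measurements are the tagged pair spectra at the $Z$ pole and the light- and charm-tagged one-hadron spectra at a second energy. Since $F$ and $G$ are linear in the sample composition, impure samples can be used if their compositions are known and tagging biases are corrected.

We have neglected power corrections, including hadron and heavy-quark masses, and QED radiation from quarks. The power corrections are largest at small $x$ and at the lower energy.

Finally, assumption (b) omits diagrams with the two electroweak vertices on different quark lines. For the vector current and charge-summed hadrons they start at $O(\alpha_s^3)$, because the $O(\alpha_s^2)$ interference involves only charge-odd FFs [12]. For the axial current they start at $O(\alpha_s^2)$ [20]. Once they are subtracted from $F$ and $G$, our formulae apply unchanged. This subtraction involves the gluon FF at those orders, which it would not do if eq. (1) were exact and imposed. We have not calculated these terms. Our statements beyond NLO refer to the diagrams in (b).

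## V. Summary

For each primary flavour, the two-hadron moment in $e^+e^-$ annihilation is the same quadratic function of the one-hadron moment. Charm and bottom events fix the terms that contain the gluon and singlet FFs. The light-quark sample then measures the variance of the FFs over $u$, $d$ and $s$, and a one-hadron measurement at a second energy separates the three flavours.

This gives $D_u^{K^\pm}-D_d^{K^\pm}$ in the closed form (19), without the isospin assumption of Ref. [2]. With four species, eq. (24) removes all perturbative input except the one-hadron NS coefficient function. The sum rules (25) and (26) test the method, and eq. (28) tests kaon isospin invariance. A numerical determination requires the tagged spectra listed in section IV E.

## Appendix: The coefficient $k$ at NLO

At $O(\alpha_s)$, both $C$ and $\kappa$ receive contributions only from the primary quark and antiquark. Their energy fractions in $q\bar qg$ events are distributed as

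$$
a\,\rho\,dx_1dx_2,\qquad \rho=\frac{x_1^2+x_2^2}{(1-x_1)(1-x_2)},\qquad a=\frac{C_F\alpha_s}{2\pi},
$$

for $x_1+x_2>1$. Let $n=N-1$. The pair weight in eqs. (2) and (3) equals $(x_1+x_2-1)^n$.

Because the moments are event averages, the virtual corrections are fixed by $\langle1\rangle=1$. Before mass factorization, and with dimensional regularization understood,

$$
C=1+a\int\rho\,(x_1^n-1),\qquad \kappa=1+a\int\rho\,\big[(x_1+x_2-1)^n-1\big].
$$

Mass factorization supplies one NS renormalization factor for $C$ and two for $\kappa$. These cancel in $k=\kappa/C^2$, so that

$$
k_1=\int dx_1dx_2\;\rho\,\big[(x_1+x_2-1)^n-x_1^n-x_2^n+1\big].\tag{A1}
$$

The bracket vanishes at $x_1=1$ and at $x_2=1$, and the integral is finite in four dimensions. Using the symmetry in $x_1,x_2$ and setting $x=x_1$, $t=1-x_2$, we have

$$
k_1=2\int_0^1\frac{x^2dx}{1-x}\int_0^x\frac{dt}{t}\big[(x-t)^n-x^n+1-(1-t)^n\big].
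$$

Since $\int_0^1dt\,[1-(1-t)^n]/t=S_1(n)$, the inner integral equals

$$
(1-x^n)S_1(n)-\int_x^1\frac{dt}{t}\,\big[1-(1-t)^n\big].
$$

The first term contributes $2S_1(n)[S_1(n+2)-\frac32]$ to $k_1$. In the second we interchange the integrations, which gives

$$
2\int_0^1\frac{dt}{t}\big[1-(1-t)^n\big]\Big[\ln(1-t)+t+\frac{t^2}2\Big]
=-2S_2(n)+\frac52-\frac2{n+1}-\frac1{(n+1)(n+2)} .
$$

The sum is eq. (21).

As a check, the bracket in eq. (A1) equals $0$, $2(1-x_1)(1-x_2)$ and $3(1-x_1)(1-x_2)(x_1+x_2)$ for $n=1,2,3$. Direct integration gives $k_1=0$, $1$ and $21/10$, in agreement with eq. (21).
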